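\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A (H. Martens' Theorem for chains of cycles)}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{criterion}{Criterion}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rank}{rk}

\begin{document}

\title{An elementary proof of H. Martens' Theorem on chains of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\Gamma$ be a chain of cycles of genus $g$, and let $1\leq r\leq g-2$ and $2r\leq d\leq g-2+r$.
Coppens determined when the Brill-Noether rank $w^r_d(\Gamma)$ equals $d-2r$.
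For $d\leq g-3+r$ this forces $\Gamma$ to be hyperelliptic, while for $d=g-2+r$ it also happens for the Martens-special chains.
We give a short proof of both results, starting from the definition of the rank of a divisor.
It uses neither displacement tableaux nor the Riemann-Roch Theorem.
One direction compares two equivalent divisors whose points are distributed over the cycles in a known way.
The other direction is a single construction, with no case distinctions.
\end{abstract}

\begin{subject}
05C25, 14T15
\end{subject}

\begin{keywords}
Brill-Noether ranks, chains of cycles, hyperelliptic graphs, metric graphs
\end{keywords}

\section{Introduction}\label{section1}

Several classical theorems about divisors on smooth curves have counterparts on metric graphs.
This is so for the Riemann-Roch Theorem (see \cite{BN}, \cite{GK}, \cite{MZ}), and for Clifford's Theorem together with its case of equality (see \cite{CoCl}, \cite{Len}).

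For a curve $C$ of genus $g$, Clifford's Theorem is refined by a theorem of H. Martens \cite{Ma}.
In the range
\begin{equation}\label{range}
1\leq r\leq g-2, \qquad 2r\leq d\leq g-2+r
\end{equation}
one has $\dim W^r_d(C)\leq d-2r$, and only hyperelliptic curves reach this bound.
The literal translation to graphs fails, by an example of Lim, Payne and Potashnik \cite{LPP}.
These authors introduced the Brill-Noether rank $w^r_d(\Gamma)$ as a substitute for the dimension.
In the appendix of \cite{Len}, Jensen and Len proved $w^r_d(\Gamma)\leq d-2r$ for $0<2r\leq d<g$, and conjectured that equality characterizes hyperelliptic graphs.

Coppens \cite{Co} settled the question for chains of cycles, the graphs used in \cite{CDPR} to prove the Brill-Noether Theorem.
The three theorems below are his.

\begin{thmA}
Suppose $1\leq r\leq g-2$ and $2r\leq d\leq g-3+r$.
A chain of cycles $\Gamma$ of genus $g$ with $w^r_d(\Gamma)=d-2r$ is hyperelliptic.
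\end{thmA}

In the remaining degree there are exceptions.
The $i$-th cycle of a chain has a torsion order $m_i$.
The exceptions are the chains whose inner cycles with $m_i\neq 2$ are far from each other and from both ends (see Definition \ref{defMS}).

\begin{thmB}
Suppose $1\leq r\leq g-2$.
The chains of cycles $\Gamma$ of genus $g$ with $w^r_{g-2+r}(\Gamma)=g-2-r$ are exactly the hyperelliptic ones and those that are Martens-special for rank $r$.
\end{thmB}

It follows that the Riemann-Roch duality $(r,d)\leftrightarrow(r-d+g-1,\,2g-2-d)$ need not preserve Brill-Noether ranks.

\begin{thmC}
If $r\geq 2$ and the chain of cycles $\Gamma$ of genus $g$ is Martens-special for rank $r$, then $w^r_{g-2+r}(\Gamma)>w^1_{g-r}(\Gamma)$.
\end{thmC}

The proofs in \cite{Co} rest on Pflueger's classification of special divisors by displacement tableaux \cite{Pf}.
The proof of Theorem B also uses the tropical Abel Theorem, in an analysis with four cases and further subcases.
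Capobianco and Zheng \cite{CZ} have since extended Theorem A to all metric graphs and obtained an analogue of Theorem B for certain trees of cycles.
Their tools include the Riemann-Roch Theorem and Dhar's burning algorithm.

The present paper treats only chains, and proves Theorems A, B and C without appeal to any of these results.
Call a set $T\subset\{1,\dots,g\}$ \emph{admissible} if $m_i=2$ for every $i\in T$ with $\min T<i<\max T$.
Everything follows from one statement.

\begin{criterion}
Let $\Gamma$ be a chain of cycles of genus $g$, assume \eqref{range} and put $s=g-d+r$.
Then $w^r_d(\Gamma)\leq d-2r$.
Equality holds if and only if every set of $s$ indices is contained in an admissible set of $s+r$ indices.
\end{criterion}

The necessity of this condition is Lemma 4 of \cite{Co}.
From that paper we keep the test divisor made of general points on different cycles, the way Theorem A is deduced, and the idea of completing a divisor with conjugate points.
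What changes is the treatment of the rank.
For necessity, the tableaux are replaced by a count of points (Lemma \ref{count}) and a comparison of two members of one linear system.
A comparison of this kind occurs in Len's proof of Clifford's Theorem \cite{Len}, which builds on \cite{CoCl}.
For sufficiency, the case analysis is replaced by computing as if the cycles outside $T$ were points.
Contraction of cycles was used earlier by Phan \cite{Ph} to compute ranks on cactus graphs.

Section \ref{section2} contains the definitions and a standard lemma on equivalence.
In Section \ref{section3} we prove the bound and the necessity in the Criterion, and deduce Theorem A and half of Theorem B.
In Section \ref{section4} we prove the sufficiency and complete the proofs of Theorems B and C.

\section{Generalities}\label{section2}

Throughout, $\Gamma$ is a chain of cycles of genus $g\geq 3$.
It consists of disjoint circles $C_1,\dots,C_g$, each with two distinct marked points $v_i$ and $w_i$, and of segments joining $w_i$ to $v_{i+1}$ for $i<g$.
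These segments are the \emph{bridges}.
The part of $\Gamma\setminus C_i$ attached at $v_i$ lies to the \emph{left} of $C_i$, and the part attached at $w_i$ lies to its \emph{right}.
An \emph{index} is an element of $\{1,\dots,g\}$.

A divisor is a finite integer combination of points of $\Gamma$.
It is effective if no coefficient is negative, and its points are then counted with multiplicity.
For a continuous piecewise affine function $f$ with integer slopes, the coefficient of $\divi(f)$ at a point is the sum of the outgoing slopes of $f$ there.
We write $D\sim D'$, and call the two divisors equivalent, if $D-D'=\divi(f)$ for such an $f$.

\begin{definition}\label{defrank}
One has $\rank(D)\geq r$ if $D-Q$ is equivalent to an effective divisor for every effective divisor $Q$ of degree $r$.
The graph $\Gamma$ is \emph{hyperelliptic} if it carries a divisor of degree $2$ and rank $1$.

For $w\geq 0$, one has $w^r_d(\Gamma)\geq w$ if every effective divisor of degree $w+r$ is contained in an effective divisor of degree $d$ and rank at least $r$.
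If this fails for $w=0$, then $w^r_d(\Gamma)=-1$.
\end{definition}

Orient $C_i$ and let $\ell_i$ be its length.
For $P\in C_i$, let $\sigma_i(P)\in\mathbb{R}/\ell_i\mathbb{Z}$ be the length of the oriented arc from $w_i$ to $P$, and put $\alpha_i=\sigma_i(v_i)\neq 0$.
Extend $\sigma_i$ to $\Gamma$ by the value $\alpha_i$ to the left of $C_i$ and by $0$ to the right, and then to divisors by additivity.
The \emph{torsion order} $m_i$ is the order of $\alpha_i$, with $m_i=0$ if this order is infinite.
Thus $m_i=2$ means $2\alpha_i=0$.

The $\sigma_i$ are the coordinates of the Abel-Jacobi map of \cite{MZ}.
We need only the following well-known facts, whose proofs we include.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $D\sim D'$, then $\sigma_i(D)=\sigma_i(D')$.
\item[(b)] Any two points of a bridge are equivalent.
\item[(c)] A divisor of degree $1$ supported on $C_i$ is equivalent to a point of $C_i$.
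If $m_i=2$, then $2v_i\sim 2w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut the cycles and bridges into segments on which $f$ is affine.
A segment from $P$ to $Q$ with slope $c$ contributes $c(P-Q)$ to $\divi(f)$.
The value of $\sigma_i$ on this contribution is $f(P)-f(Q)$ for a positively oriented segment of $C_i$, and $0$ for a segment not in $C_i$.
Summing around $C_i$ gives $\sigma_i(\divi(f))=0$.

(b) Take a function with slope $1$ between the two points and slope $0$ elsewhere.

(c) Both claims follow once we know that a divisor $Z$ supported on $C_i$ with $\deg(Z)=0$ and $\sigma_i(Z)=0$ is equivalent to $0$.
Let $Z$ have coefficients $n_k$ at the positions $x_k\in[0,\ell_i)$, so that $\sum n_kx_k=c\ell_i$ with $c\in\mathbb{Z}$.
The function $f(x)=cx+\sum n_k\max(x-x_k,0)$ vanishes at $0$ and $\ell_i$, so it is a function on $C_i$.
Extended by constants to the left and to the right, it has divisor $Z$.
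\end{proof}

\begin{example}\label{hyp}
Suppose $m_2=\dots=m_{g-1}=2$.
Lemma \ref{basic} gives $2w_1\sim 2v_2\sim 2w_2\sim\dots\sim 2v_g$, and shows that $2w_1-Q$ is equivalent to a point for every $Q\in\Gamma$.
The rank of $2w_1$ is not $2$, because $\sigma_1(2w_1)\neq\sigma_1(v_1+w_1)$.
So $\Gamma$ is hyperelliptic.
\end{example}

From now on $r$ and $d$ satisfy \eqref{range} and $s=g-d+r$.
Note that $s\geq 2$ and $s+r\leq g$.

\section{H. Martens' Theorem for chains of cycles}\label{section3}

Every point outside $C_j$ is sent by $\sigma_j$ into the countable group $\mathbb{Z}\alpha_j$.
We say that a divisor $D$ is \emph{tied} to $C_j$ if $\sigma_j(D)\notin\mathbb{Z}\alpha_j$.
In that case, by Lemma \ref{basic}(a), every effective divisor equivalent to $D$ has a point on $C_j$.

\begin{lemma}\label{count}
Let $N$ and $R$ be disjoint sets of indices with $|R|=r$.
Let $D$ be a divisor of rank at least $r$ that is tied to $C_j$ for all $j\in N$.
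Then $D$ is equivalent to an effective divisor with at least one point on each $C_j$, $j\in N$, and at least two points on each $C_j$, $j\in R$.
In particular $\deg(D)\geq |N|+2r$.
\end{lemma}

\begin{proof}
For $j\in R$ choose $Q_j\in C_j$ with $\sigma_j(Q_j)\notin\sigma_j(D)+\mathbb{Z}\alpha_j$, and let $Q=\sum_{j\in R}Q_j$.
Then $D-Q$ is tied to $C_j$ for all $j\in N\cup R$.
Since $\rank(D)\geq r$, it is equivalent to an effective divisor $D'$, which must meet all these cycles.
The divisor $D'+Q$ is as required.
\end{proof}

\begin{proposition}\label{necessary}
One has $w^r_d(\Gamma)\leq d-2r$.
If equality holds, then every set $S$ of $s$ indices is contained in an admissible set $T$ of $s+r$ indices.
\end{proposition}

\begin{proof}
Assume $w^r_d(\Gamma)\geq d-2r$ and fix $S$.
For each of the $d-r$ indices $j\notin S$, choose $P_j\in C_j$ with $\sigma_j(P_j)\notin\mathbb{Z}\alpha_j$.
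There is an effective divisor $F$ of degree $r$ such that
\[
D=\sum_{j\notin S}P_j+F
\]
has rank at least $r$.
If $j\notin S$ and $F$ misses $C_j$, then $D$ is tied to $C_j$.
Hence $D$ is tied to the cycles of some set $N$ of $d-2r$ indices outside $S$.
The complement $T$ of $N$ contains $S$ and has $s+r\geq r+2$ elements.

Let $a<i<b$ be elements of $T$, and choose a set $R_0\subset T\setminus\{a,i,b\}$ of $r-1$ indices.
Lemma \ref{count}, applied with $R=R_0\cup\{a\}$ and with $R=R_0\cup\{b\}$, gives effective divisors $D_a$ and $D_b$ equivalent to $D$.
Since $d=|N|+2r$, the points guaranteed by the lemma are all the points of these divisors.
So neither of them meets $C_i$, and $D_a$ has exactly two more points to the left of $C_i$ than $D_b$ has.
Therefore
\[
0=\sigma_i(D_a)-\sigma_i(D_b)=2\alpha_i,
\]
that is, $m_i=2$.
Thus $T$ is admissible.

If $w^r_d(\Gamma)>d-2r$, we can also prescribe one point of $F$, and we put it on a cycle with index in $S$.
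Then $N$ can be taken with $d-2r+1$ elements, and its complement still has at least $r$.
Lemma \ref{count} gives $d\geq d+1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem A]
Here $s\geq 3$.
For $2\leq i\leq g-1$, apply Proposition \ref{necessary} to a set $S$ containing $i-1$, $i$ and $i+1$.
This gives $m_i=2$, so $\Gamma$ is hyperelliptic by Example \ref{hyp}.
\end{proof}

The next definition restates Definition 5 of \cite{Co}.

\begin{definition}\label{defMS}
Let $j_1<\dots<j_k$ be the indices $j$ with $1<j<g$ and $m_j\neq 2$, and put $j_0=1$ and $j_{k+1}=g$.
The chain $\Gamma$ is \emph{Martens-special for rank $r$} if $k\geq 1$ and
\begin{equation}\label{gaps}
j_{p+1}-j_p\geq r+1\qquad\text{for } 0\leq p\leq k.
\end{equation}
\end{definition}

Such chains exist exactly when $g\geq 2r+3$.
If $k=0$, then \eqref{gaps} holds automatically, because $r\leq g-2$.

The case $k=0$ is precisely the hyperelliptic case.
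One implication is Example \ref{hyp}.
Conversely, a hyperelliptic chain has $w^1_2(\Gamma)\geq 0$, and Proposition \ref{necessary} with $(r,d)=(1,2)$ shows that $\{1,\dots,g\}$ is admissible.
So Theorem B asserts that $w^r_{g-2+r}(\Gamma)=g-2-r$ is equivalent to \eqref{gaps}.

\begin{proof}[Proof of Theorem B, first half]
Suppose $w^r_{g-2+r}(\Gamma)=g-2-r$.
Now $s=2$, so $\{j_p,j_{p+1}\}$ lies in an admissible set $T$ of $r+2$ indices.
Neither $j_p$ nor $j_{p+1}$ can be strictly between two elements of an admissible set containing it.
Hence $T\subset\{j_p,j_p+1,\dots,j_{p+1}\}$, which gives \eqref{gaps}.
\end{proof}

\section{Chains of cycles satisfying $w^r_{g-2+r}=g-2-r$}\label{section4}

We begin with a familiar normal form, also used in \cite{Co} and \cite{CZ}.

\begin{lemma}\label{spread}
An effective divisor of degree $e\leq g$ is equivalent to a sum of $e$ points lying on different cycles.
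\end{lemma}

\begin{proof}
By induction, $e-1$ of the points may be assumed to occupy different cycles.
Let $C_h$ be an unoccupied cycle.
By Lemma \ref{basic}(b), the last point $Q$ may be assumed to lie on a cycle $C_j$.
Suppose $C_j$ is already occupied by $P$.
By Lemma \ref{basic}(b) and (c), $P+Q$ is equivalent to a point of $C_j$ plus $v_{j+1}$ if $j<h$, and to a point of $C_j$ plus $w_{j-1}$ if $j>h$.
This moves the last point one cycle closer to $C_h$, so by repetition it reaches an unoccupied cycle.
\end{proof}

\begin{proposition}\label{sufficient}
If every set of $s$ indices is contained in an admissible set of $s+r$ indices, then $w^r_d(\Gamma)=d-2r$.
\end{proposition}

\begin{proof}
Let $E$ be effective of degree $d-r=g-s$.
In view of the bound in Proposition \ref{necessary}, it suffices to find an effective divisor $F$ of degree $r$ with $\rank(E+F)\geq r$.
Only the class of $E$ matters, so by Lemma \ref{spread} we may take $E=\sum_{j\notin S}P_j$ with $P_j\in C_j$ and $|S|=s$.
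Let $T=\{t_1<\dots<t_{s+r}\}$ be an admissible set containing $S$, and let $N$ be its complement.

Write $A\approx B$ if $A\sim B+\sum_{j\in N}Z_j$ for some divisors $Z_j$ of degree $0$ supported on $C_j$.
This is an equivalence relation compatible with addition.
It identifies all points of a bridge, and all points of a cycle $C_j$ with $j\in N$.
Since $T$ is admissible, Lemma \ref{basic}(c) gives
\[
H:=2w_{t_1}\approx 2v_{t_2}\approx 2w_{t_2}\approx\dots\approx 2w_{t_{s+r-1}}\approx 2v_{t_{s+r}}.
\]
Every point $Q\in\Gamma$ is identified with a point of some $C_t$, $t\in T$, and the list above contains a divisor supported on $C_t$.
By Lemma \ref{basic}(c) again, there is therefore a point $Q'$ with
\[
Q+Q'\approx H.
\]

Take $F=\sum_{j\in T\setminus S}P_j'$.
It has degree $r$, and $E+F\approx rH+\sum_{j\in N}P_j$.
For any points $Q_1,\dots,Q_r$ we have $rH-\sum Q_i\approx\sum Q_i'$, and hence
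\[
E+F-\sum_{i=1}^rQ_i\ \sim\ \sum_{i=1}^rQ_i'+\sum_{j\in N}(P_j+Z_j)
\]
for some $Z_j$ as above.
Each $P_j+Z_j$ has degree $1$ and is supported on $C_j$, so it is equivalent to a point.
This proves $\rank(E+F)\geq r$.
\end{proof}

Propositions \ref{necessary} and \ref{sufficient} together are the Criterion.

\begin{proof}[Proof of Theorem B, second half]
Assume \eqref{gaps} and let $a<b$ be indices.
Among $j_0,\dots,j_{k+1}$, let $j_p$ be the largest one with $j_p\leq a$ and let $j_q$ be the smallest one with $j_q\geq b$.
The set
\[
U=\{j_p,j_q\}\cup\{i : j_p<i<j_q,\ m_i=2\}
\]
is admissible and contains $a$ and $b$.
By \eqref{gaps} it contains the $r+2$ distinct indices $j_p,j_p+1,\dots,j_p+r$ and $j_q$.
Subsets of admissible sets are admissible, so $\{a,b\}$ lies in an admissible set of exactly $r+2$ indices.
Proposition \ref{sufficient} gives $w^r_{g-2+r}(\Gamma)=g-2-r$.
\end{proof}

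\begin{proof}[Proof of Theorem C]
By Theorem B, $w^r_{g-2+r}(\Gamma)=g-2-r$.
The chain is not hyperelliptic, since $k\geq 1$.
As $2\leq g-r\leq g-2$, Theorem A and the bound of Proposition \ref{necessary} give $w^1_{g-r}(\Gamma)<g-r-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} M. Baker and S. Norine, \emph{Riemann-Roch and Abel-Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

\bibitem{CZ} G. Capobianco and A. Zheng, \emph{A tropical version of Martens' theorem for metric graphs}, arXiv:2512.13208.

\bibitem{CDPR} F. Cools, J. Draisma, S. Payne and E. Robeva, \emph{A tropical proof of the Brill-Noether Theorem}, Adv. Math. 230 (2012), 759--776.

\bibitem{CoCl} M. Coppens, \emph{Clifford's theorem for graphs}, Adv. Geom. 16 (2016); arXiv:1304.6101.

\bibitem{Co} M. Coppens, \emph{A study of H. Martens' Theorem on chains of cycles}, Math. Scand. (2025), doi:10.7146/math.scand.a-153210; arXiv:2312.10804. Numbered statements refer to the arXiv version.

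\bibitem{GK} A. Gathmann and M. Kerber, \emph{A Riemann-Roch theorem in tropical geometry}, Math. Z. 259 (2008), 217--230.

\bibitem{Len} Y. Len, \emph{Hyperelliptic graphs and metrized complexes}, with an appendix joint with D. Jensen, Forum Math. Sigma 5 (2017); arXiv:1601.01968.

\bibitem{LPP} C. M. Lim, S. Payne and N. Potashnik, \emph{A note on Brill-Noether theory and rank-determining sets for metric graphs}, Int. Math. Res. Not. (2012), 5484--5504.

\bibitem{Ma} H. H. Martens, \emph{On the varieties of special divisors on a curve}, J. Reine Angew. Math. 227 (1967), 111--120.

\bibitem{MZ} G. Mikhalkin and I. Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Contemp. Math. 465 (2008), 203--230.

\bibitem{Pf} N. Pflueger, \emph{Special divisors on marked chains of cycles}, J. Combin. Theory Ser. A 150 (2017), 182--207.

\bibitem{Ph} Phan Thi Ha Duong, \emph{Linear time algorithm for computing the rank of divisors on cactus graphs}, arXiv:1601.03038.

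\end{thebibliography}

\end{document}
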